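# A short proof of Yamaguchi's global existence theorem for magnetohydrodynamics in an exterior domain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yamaguchi proved that the incompressible MHD system outside a simply connected, perfectly conducting obstacle has a unique global decaying strong solution for small $L^3$ data. We give a short proof. The exterior resolvent is the whole-space resolvent plus a correction, and one $L^2$ energy identity controls that correction. This gives the required estimates for the Stokes and magnetic semigroups simultaneously, including the critical $L^3$ gradient estimate. No result on the large-time behaviour of either semigroup is quoted.

## 1. Introduction

Let $\mathcal O\subset\mathbb R^3$ be bounded, open and simply connected, with $C^{2,1}$ boundary. In the exterior domain $\Omega=\mathbb R^3\setminus\overline{\mathcal O}$, with unit normal $\nu$, consider

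$$
\begin{aligned}
&v_t-\Delta v+(v\cdot\nabla)v+\nabla p+B\times\operatorname{curl}B=0,\\
&B_t+\operatorname{curl}\operatorname{curl}B+(v\cdot\nabla)B-(B\cdot\nabla)v=0,\\
&\operatorname{div}v=\operatorname{div}B=0,\\
&v=0,\quad \nu\cdot B=0,\quad \operatorname{curl}B\times\nu=0\quad\text{on }\partial\Omega .
\end{aligned}\tag{MHD}
$$

Let $\mathcal D$ be the space of smooth divergence-free fields with compact support in $\Omega$, and let $X_q=L^q_\sigma(\Omega)$ be its closure in $L^q$. Let $P$ be the Helmholtz projection. For $1<q<\infty$ define operators in $X_q$ by

$$
\begin{aligned}
A_q&=-P\Delta, & D(A_q)&=\{u\in X_q\cap W^{2,q}: u|_{\partial\Omega}=0\},\\
M_q&=\operatorname{curl}\operatorname{curl}, & D(M_q)&=\{u\in X_q\cap W^{2,q}:\operatorname{curl}u\times\nu|_{\partial\Omega}=0\}.
\end{aligned}
$$

A *global strong solution* is a pair

$$u=(v,B)\in C([0,\infty);X_3^2)\cap C^1((0,\infty);X_3^2)\cap C((0,\infty);D(A_3)\times D(M_3))$$

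that satisfies (MHD) for $t>0$ with some $\nabla p(t)\in L^3$.

**Theorem 1** ([Y, Theorem 1.4]). *There is $\eta=\eta(\Omega)>0$ with the following property. If $u_0\in X_3^2$ and $\|u_0\|_3\le\eta$, then (MHD) has a unique global strong solution with $u(0)=u_0$. It is bounded in $L^3$, and $\|u(t)\|_3\to0$ as $t\to\infty$. For $3<q\le\infty$,*

$$t^{\frac12-\frac3{2q}}\|u(t)\|_q+t^{\frac12}\|\nabla u(t)\|_3\to0\qquad\text{both as }t\to0\text{ and as }t\to\infty .$$

We also prove the other main result of [Y] in its full range. Throughout,

$$\alpha=\tfrac32\big(\tfrac1q-\tfrac1r\big).$$

**Theorem 2** ([Y, Theorem 1.1]). *Let $1\le q\le r\le\infty$, with $q\ne\infty$ and $r\neq1$. For $f\in X_q$ and $t>0$,*

$$\|e^{-tM}f\|_r\le Ct^{-\alpha}\|f\|_q,\qquad\text{and, if }r\le3,\qquad \|\nabla e^{-tM}f\|_r\le Ct^{-\alpha-\frac12}\|f\|_q .$$

As in [Y], the semigroup is defined on $X_1$ by extension from $\mathcal D$.

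### Previous work

Kato [K] proved the Navier–Stokes analogue of Theorem 1 in the whole space, and Iwashita [I] proved it in exterior domains. Yoshida and Giga [YG] treated MHD in bounded domains.

Yamaguchi's proof is the only proof of Theorems 1 and 2 that I know. It imports three large-time results:

1. the uniform boundedness of both analytic semigroups ([BS] for $A$, and a preprint of Shibata and Yamaguchi for $M$);
2. the $L^q$–$L^r$ and gradient estimates for the Stokes semigroup [I, MS];
3. the Shibata–Yamaguchi local energy decay theorem for $e^{-tM}$.

It derives Theorem 2 by successive cut-off arguments with Bogovskiĭ corrections. It then applies Kato's iteration, and proves the decay by a separate argument.

The closest methods to ours are those of Maremonti and Solonnikov [MS] and Hishida [H1], for the no-slip condition. They compare the time-dependent flow with the whole-space flow and use energy estimates and duality. The idea of combining such a comparison with energy estimates is theirs. The argument of [MS] uses energy estimates for higher derivatives. That of [H1] bootstraps the exponent and does not reach the gradient estimate, which was obtained in [H2] through local energy decay. Recent work on slip conditions [H3] relies on spectral analysis of the resolvent near the origin.

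### What is new

The contribution is the proof. Proposition 4 below, proved in about a page, replaces all three imported results and gives every decay estimate needed for Theorem 1. It needs no resolvent expansion, local energy decay, bootstrap or Bogovskiĭ operator. Existence and all the limits in Theorem 1 then come from one contraction.

We also verify the strong regularity of the solution, and prove uniqueness among all strong solutions. The proof in [Y] gives uniqueness within the ball used for the iteration.

## 2. Preliminaries

In Sections 2 and 3, $L$ denotes either $A$ or $M$, and fields may be complex. Write

$$\langle f,g\rangle=\int_\Omega f\cdot g,\qquad \Sigma=\{\lambda\ne0:|\arg\lambda|\le3\pi/4\}.$$

Besides Sobolev embeddings, interior regularity for $\Delta$ and textbook semigroup theory [P], we use three standard facts. In them $1<q<\infty$.

**(a) Helmholtz decomposition** [SS; G, Ch. III]. The space $L^q(\Omega)$ is the direct sum of $X_q$ and the gradients that lie in $L^q$. The projection $P$ is bounded and independent of $q$, and $X_q^*=X_{q'}$. The space $X_q$ consists of the divergence-free $L^q$ fields with zero normal trace.

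**(b) The Sobolev and Gaffney inequalities** [G, §II.6; Gr, §3.1.1]. For $z\in H^1(\Omega)\cap X_2$,

$$\|z\|_6\le C\|\nabla z\|_2,\qquad \|\nabla z\|_2^2\le\|\operatorname{curl}z\|_2^2+C\|z\|_{L^2(\partial\Omega)}^2 .$$

**(c) The elliptic estimate away from $\lambda=0$** ([FS] for $A$, [AKST] for $M$). For $\lambda\in\Sigma$ with $|\lambda|\ge1$, the resolvent $R_q(\lambda)=(\lambda+L_q)^{-1}$ exists, and

$$|\lambda|\,\|R_q(\lambda)f\|_q+\|R_q(\lambda)f\|_{W^{2,q}}\le C\|f\|_q .$$

In [AKST] the equation is written as $\lambda u-\Delta u=f$. This is the same problem when $f\in X_q$. Indeed, testing with gradients shows that $\operatorname{div}u$ solves the homogeneous Neumann problem for $\lambda-\Delta$, so it vanishes.

By (c), $-L_q$ generates an analytic semigroup. This is short-time information and implies no decay: (a)–(c) also hold outside a solid torus, where stationary harmonic magnetic fields make both theorems false.

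**Independence of $q$.** Green's formula $\langle Lu,\phi\rangle=\langle u,L\phi\rangle$ holds for $u\in D(L_q)$ and $\phi\in D(L_{q'})$. Hence $R_{q'}(\lambda)$ is the transpose of $R_q(\lambda)$.

If $q\le2$, the formula also holds for $\phi\in D(L_2)$. This is because Sobolev embedding gives $u\in X_2$, $\phi\in X_{q'}$, $\nabla u\in L^\gamma$ and $\nabla\phi\in L^{\gamma'}$, where $\gamma=\max(q,3/2)$. Thus for $f\in X_q\cap X_2$ and $g\in\mathcal D$,

$$\langle R_qf,g\rangle=\langle f,R_2g\rangle=\langle R_2f,g\rangle .$$

So $R_q=R_2$ on $X_q\cap X_2$, and transposition gives the same for $q>2$. The semigroups inherit these properties, and we write simply $R(\lambda)$ and $S(t)=e^{-tL}$.

The topology enters only through the next inequality. It is known (see [W]), but we include the proof.

**Lemma 3.** *For $z\in D(L_2)$ we have $\|\nabla z\|_2^2\le C\langle Lz,\bar z\rangle$.*

*Proof.* We have $\langle Az,\bar z\rangle=\|\nabla z\|_2^2$ and $\langle Mz,\bar z\rangle=\|\operatorname{curl}z\|_2^2$. If the claim fails for $M$, there are $z_n$ with $\|\nabla z_n\|_2=1$ and $\|\operatorname{curl}z_n\|_2\to0$.

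By (b) and compactness of the trace, a subsequence converges weakly in $X_6$ and strongly in $L^2(\partial\Omega)$ to a curl-free field $z$. Gaffney's inequality gives $z\ne0$. By Alexander duality, $H_1(\Omega;\mathbb R)\cong H^1(\overline{\mathcal O};\mathbb R)=0$, so $z$ is a gradient. But the only gradient in $X_6$ is zero, by (a). ∎

The operator $L_2$ is symmetric and nonnegative, and $1+L_2$ is onto. It is therefore self-adjoint, and $R(\lambda)$ exists on $X_2$ for every $\lambda\in\Sigma$.

## 3. The key estimate

**Proposition 4.** *Let $2\le q\le r\le\infty$ with $q<\infty$. For all $\lambda\in\Sigma$ and $f\in\mathcal D$,*

$$\|R(\lambda)f\|_r\le C|\lambda|^{\alpha-1}\|f\|_q,\qquad\text{and, if }q\le3,\qquad\|\nabla R(\lambda)f\|_q\le C|\lambda|^{-1/2}\|f\|_q .$$

*Proof.* For $|\lambda|\ge1$, combine (c) with the Gagliardo–Nirenberg inequalities

$$\|u\|_r\le C\|u\|_{W^{2,q}}^{\alpha}\|u\|_q^{1-\alpha},\qquad\|\nabla u\|_q\le C\|u\|_{W^{2,q}}^{1/2}\|u\|_q^{1/2}.$$

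Now let $|\lambda|\le1$ and $\|f\|_q=1$. Put

$$\kappa=|\lambda|^{\frac3{2q}-1}\ge1 .$$

**Step 1: the whole-space solution.** Extend $f$ by zero and set

$$w=G_\lambda*f,\qquad G_\lambda(x)=\frac{e^{-\sqrt\lambda\,|x|}}{4\pi|x|}.$$

Then $w\in H^2(\mathbb R^3)$ is smooth and divergence-free, and $(\lambda-\Delta)w=f$. Since $\operatorname{Re}\sqrt\lambda\ge c|\lambda|^{1/2}$, scaling gives $\|G_\lambda\|_\gamma\le C|\lambda|^{\frac12-\frac3{2\gamma}}$ for $1\le\gamma\le2$, and $\|\nabla G_\lambda\|_1\le C|\lambda|^{-1/2}$. By Young's inequality on $\mathbb R^3$,

$$\|w\|_r\le C|\lambda|^{\alpha-1},\qquad\|\nabla w\|_q\le C|\lambda|^{-1/2},\qquad\|w\|_\infty\le C\kappa. \tag{1}$$

Fix an open ball $U\supset\overline{\mathcal O}$ centred at the origin. Interior regularity for $\Delta w=\lambda w-f$ gives

$$\|w\|_{H^2(U)}\le C\big(\|w\|_{L^2(2U)}+\|f\|_{L^2(2U)}\big)\le C\kappa .$$

**Step 2: removing $w$ near the obstacle.** Poincaré's vector potential

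$$\psi(x)=\int_0^1 s\,w(sx)\times x\,ds$$

satisfies $\operatorname{curl}\psi=\int_0^1\partial_s\big(s^2w(sx)\big)\,ds=w$. Since $\|w(s\,\cdot)\|_{H^2(U)}\le s^{-3/2}\|w\|_{H^2(U)}$ and $s^{-1/2}$ is integrable, $\|\psi\|_{H^2(U)}\le C\kappa$.

Fix $\chi\in C_c^\infty(U)$ equal to $1$ near $\overline{\mathcal O}$, and put

$$g=\operatorname{curl}(\chi\psi)=\chi w+\nabla\chi\times\psi,\qquad\text{so that}\quad\|g\|_{H^2}\le C\kappa .$$

The field $w-g$ is divergence-free and vanishes near $\overline{\mathcal O}$. For either choice of $L$, it therefore lies in $D(L_2)$, and $L(w-g)=-\Delta(w-g)$. Hence $z=R(\lambda)f-(w-g)\in D(L_2)$ solves

$$(\lambda+L)z=F:=(\lambda-\Delta)g,\qquad\operatorname{supp}F\subset U,\qquad\|F\|_2\le C\kappa. \tag{2}$$

**Step 3: the energy estimate.** Pair (2) with $\bar z$. For $a,b\ge0$ and $\lambda\in\Sigma$ we have $|\lambda a+b|\ge c(|\lambda|a+b)$. Lemma 3, the bounded support of $F$ and (b) therefore give

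$$|\lambda|\|z\|_2^2+\|\nabla z\|_2^2\le C\|F\|_{6/5}\|z\|_6\le C\kappa\|\nabla z\|_2 .$$

Thus

$$|\lambda|^{1/2}\|z\|_2+\|\nabla z\|_2+\|z\|_6\le C\kappa .$$

By (2), $z=R(1)F+(1-\lambda)R(1)z$. Apply (c) with exponent $2$ to the first term and with exponent $6$ to the second. Since $H^2\subset W^{1,6}$,

$$\|z\|_{W^{1,6}}\le C(\|F\|_2+\|z\|_6)\le C\kappa .$$

As $W^{1,6}\subset L^\infty$, the correction $d=R(\lambda)f-w=z-g$ satisfies

$$\|d\|_2\le C|\lambda|^{-1/2}\kappa,\qquad\|d\|_\infty+\|\nabla d\|_2+\|\nabla d\|_6\le C\kappa .$$

Hölder's inequality and $|\lambda|\le1$ now give

$$\|d\|_r\le C|\lambda|^{-\frac1r}\kappa\le C|\lambda|^{-\frac3{2r}}\kappa=C|\lambda|^{\alpha-1}.$$

For $2\le q\le3$ they also give $\|\nabla d\|_q\le C\kappa\le C|\lambda|^{-1/2}$. Together with (1), this proves the proposition. ∎

Let $\Gamma$ be the boundary of $\Sigma\cap\{|\lambda|\ge1\}$, oriented upwards. In $X_2$,

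$$S(t)f=\frac1{2\pi i\,t}\int_\Gamma e^{\mu}R(\mu/t)f\,d\mu .$$

Insert Proposition 4 and use the density of $\mathcal D$. For all $t>0$ and $f\in X_q$ we obtain

$$
\begin{aligned}
\|S(t)f\|_r&\le Ct^{-\alpha}\|f\|_q &&(2\le q\le r\le\infty,\ q<\infty),\\
\|\nabla S(t)f\|_q&\le Ct^{-1/2}\|f\|_q &&(2\le q\le3).
\end{aligned}\tag{3}
$$

## 4. Proof of Theorem 1

We use Kato's method [K]. The nonlinearity is estimated in $L^2$, so that (3) suffices, and the required limits are built into the function space.

In this section fields are real, $L=\operatorname{diag}(A,M)$ and $S(t)=e^{-tL}$ act on pairs, and $X_q$ and $\mathcal D$ denote spaces of pairs. For $u=(v,B)$ and $\tilde u=(\tilde v,\tilde B)$, put

$$N(u,\tilde u)=\Big(P\big[(v\cdot\nabla)\tilde v-(B\cdot\nabla)\tilde B\big],\ P\big[(v\cdot\nabla)\tilde B-(B\cdot\nabla)\tilde v\big]\Big).$$

If $u\in D(L_3)$, then $B\times v\in W_0^{1,3}$. Hence $(v\cdot\nabla)B-(B\cdot\nabla)v=\operatorname{curl}(B\times v)$ lies in $X_3$ and is unchanged by $P$. Also $B\times\operatorname{curl}B=\frac12\nabla|B|^2-(B\cdot\nabla)B$. By (a), for functions with the regularity of a strong solution, (MHD) is therefore equivalent to

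$$u_t+Lu+N(u,u)=0. \tag{4}$$

**The bilinear estimate.** On $E=X_3\cap W^{1,3}\cap L^\infty$ define

$$[u]_t=t^{1/2}\big(\|u\|_\infty+\|\nabla u\|_3\big),\qquad|u|_t=\|u\|_3+[u]_t .$$

Both $D(L_2)$ and $D(L_3)$ embed in $E$. By (3) and $S(t)=S(t/2)^2$, there is $C_0\ge1$ such that

$$|S(t)f|_t\le C_0\|f\|_3,\qquad|S(t)f|_t\le C_0t^{-1/4}\|f\|_2 . \tag{5}$$

Since $\|u\|_6^2\le\|u\|_3\|u\|_\infty$, for every $s>0$ we have

$$\|N(u,\tilde u)\|_2\le C\|u\|_6\|\nabla\tilde u\|_3\le Cs^{-3/4}|u|_s[\tilde u]_s .$$

Define

$$Q(u,\tilde u)(t)=\int_0^tS(t-s)N(u(s),\tilde u(s))\,ds=t\int_0^1S\big((1-\sigma)t\big)N\big(u(\sigma t),\tilde u(\sigma t)\big)\,d\sigma .$$

Using $|\cdot|_t\le(1-\sigma)^{-1/2}|\cdot|_{(1-\sigma)t}$ and (5), we get

$$|Q(u,\tilde u)(t)|_t\le C\int_0^1(1-\sigma)^{-3/4}\sigma^{-3/4}\,|u(\sigma t)|_{\sigma t}\,[\tilde u(\sigma t)]_{\sigma t}\,d\sigma . \tag{6}$$

Write $\|u\|_{(T)}=\sup_{0<t<T}|u(t)|_t$. Then (6) gives, with $C_1$ independent of $T\in(0,\infty]$,

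$$\|Q(u,\tilde u)\|_{(T)}\le C_1\|u\|_{(T)}\|\tilde u\|_{(T)}. \tag{7}$$

**Existence and decay.** Let $Y$ be the Banach space, with norm $\|\cdot\|_{(\infty)}$, of all $u\in C([0,\infty);X_3)\cap C((0,\infty);E)$ such that

$$\lim_{t\to0}\,[u(t)]_t=0,\qquad\lim_{t\to\infty}|u(t)|_t=0 .$$

If $u_0\in\mathcal D$, then $S(\cdot)u_0\in Y$. Indeed, this function is continuous on $[0,\infty)$ with values in $D(L_3)\subset E$, and it decays by the second bound in (5). By density and the first bound in (5), $S(\cdot)u_0\in Y$ for every $u_0\in X_3$.

Next let $u,\tilde u\in Y$. For fixed $\sigma\in(0,1)$, the integrand defining $Q$ is a continuous $E$-valued function of $t>0$. Dominated convergence, with the bound in (6), shows that $Q(u,\tilde u)\in C((0,\infty);E)$. It also shows that $|Q(u,\tilde u)(t)|_t\to0$ both as $t\to0$ and as $t\to\infty$. So $Q$ maps $Y\times Y$ into $Y$.

Put $\rho=1/(4C_1)$ and $\eta=\rho/(4C_0)$, and let $\|u_0\|_3\le\eta$. By (5) and (7), the map $u\mapsto S(\cdot)u_0-Q(u,u)$ sends the closed ball of radius $\rho$ in $Y$ into itself, with Lipschitz constant at most $\frac12$. Hence that ball contains a solution of

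$$u=S(\cdot)u_0-Q(u,u). \tag{8}$$

Membership in $Y$ gives the boundedness and all the limits in Theorem 1, because

$$t^{\frac12-\frac3{2q}}\|u(t)\|_q\le\|u(t)\|_3^{3/q}\,[u(t)]_t^{1-3/q}.$$

**Regularity.** By (5) and analyticity, on bounded time intervals the operators $S(t)$ and $S'(t)=-S(t/2)LS(t/2)$ map $X_3$ to $E$ with norms $O(t^{-1/2})$ and $O(t^{-3/2})$. Therefore, for $0<t<t+\delta\le T$,

$$\|S(t+\delta)-S(t)\|_{X_3\to E}\le C_T\min(t^{-1/2},\delta t^{-3/2})\le C_T\,\delta^{1/4}t^{-3/4}.$$

The bilinear map $N:E\times E\to X_3$ is bounded, so $h=N(u,u)$ is bounded in $X_3$ on each interval $[\tau,T]\subset(0,\infty)$. By (8),

$$u(t)=S(t-\tau)u(\tau)-\int_\tau^tS(t-s)h(s)\,ds .$$

The preceding bounds show that $u:(0,\infty)\to E$ is locally Hölder continuous with exponent $\frac14$. Hence so is $h:(0,\infty)\to X_3$.

For an analytic semigroup, a mild solution with integrable, locally Hölder forcing is a classical solution [P, Ch. 4, Cor. 3.3]. Applying this on each $[\tau,T]$ shows that $u$ is a strong solution of (4).

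**Uniqueness.** We use a time shift, as in Brezis [B]. Let $\tilde u$ be any strong solution with $\tilde u(0)=u_0$. Take $\tau>0$ so small that $\|\tilde u(\tau)\|_3\le2\eta$. Then $y=\tilde u(\tau+\cdot)$ lies in $C([0,\infty);E)$ and satisfies $y=S(\cdot)\tilde u(\tau)-Q(y,y)$.

The function $m(T)=\|y\|_{(T)}$ is continuous, and $m(0+)\le2\eta<\rho$. By (5) and (7), $m\le\rho/2+C_1m^2$. This excludes the value $m=\rho$, so $\|y\|_{(\infty)}\le\rho$. Subtracting (8) now gives

$$\|y-u\|_{(\infty)}\le C_0\|\tilde u(\tau)-u_0\|_3+\tfrac12\|y-u\|_{(\infty)} .$$

Thus $\|\tilde u(\tau+t)-u(t)\|_3\le2C_0\|\tilde u(\tau)-u_0\|_3$ for all $t>0$. Letting $\tau\to0$ yields $\tilde u=u$. ∎

The regularity step uses only that $u$ is locally bounded in $E$ for $t>0$. So uniqueness also covers the class of solutions of the integral equation considered in [Y].

## 5. Proof of Theorem 2

Here $S(t)=e^{-tM}$. By density we may take $f\in\mathcal D$.

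**The first estimate.** For $q\ge2$ it is (3). For $1\le q\le r\le2$ with $r>1$, and $g\in\mathcal D$, (3) gives

$$|\langle S(t)f,g\rangle|=|\langle f,S(t)g\rangle|\le\|f\|_q\|S(t)g\|_{q'}\le Ct^{-\alpha}\|f\|_q\|g\|_{r'},$$

and the estimate follows from $X_r^*=X_{r'}$. For $q<2<r$, factor $S(t)=S(t/2)^2$ through $X_2$.

**The gradient estimate.** By the first estimate and $S(t)=S(t/2)^2$, it suffices to treat $q=r$. The case $2\le r\le3$ is (3). So let $1<r<2$, $\|f\|_r=1$ and $u(t)=S(t)f$.

For $t\le1$, (c) gives $\|u(t)\|_r+t\|u(t)\|_{W^{2,r}}\le C$, and interpolation gives the claim.

Let $t\ge1$. The cases already proved give, for all $s>0$,

$$\|u(s)\|_\infty+\|\nabla u(s)\|_3\le Cs^{-\frac3{2r}}. \tag{9}$$

With $\chi$ as in Section 3, it follows that $\|\nabla(\chi u(t))\|_r\le Ct^{-3/(2r)}\le Ct^{-1/2}$.

The remaining part $y=(1-\chi)u$, extended by zero, solves

$$y_t-\Delta y=h:=2(\nabla\chi\cdot\nabla)u+(\Delta\chi)u\qquad\text{in }\mathbb R^3 .$$

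Let $\gamma=\min(r,3/2)$. Since $h$ is supported in $U$, (9) gives $\|h(s)\|_\gamma\le Cs^{-3/(2r)}$. Put $\beta=\frac12+\frac32\big(\frac1\gamma-\frac1r\big)$, and note that $\beta<1$. Duhamel's formula for the heat equation on $[t/2,t]$ yields

$$\|\nabla y(t)\|_r\le Ct^{-1/2}\|u(t/2)\|_r+C\int_{t/2}^t(t-s)^{-\beta}s^{-\frac3{2r}}\,ds\le Ct^{-1/2}+Ct^{\frac12-\frac3{2\gamma}}\le Ct^{-1/2}.$$

Adding the two parts completes the proof. ∎
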